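\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Stationary Common Information Based Markov Perfect Equilibria for Discounted Stochastic Games with Asymmetric Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic games with asymmetric information are considered over an infinite horizon with discounted costs. For a finite horizon, common information based Markov perfect equilibria are known to exist when the common belief does not depend on the strategies. Under the same assumption, the discounted game is shown to have a stationary equilibrium of this kind. Without that assumption, a stationary $\epsilon$-equilibrium is shown to exist for every $\epsilon>0$, provided that no controller's belief depends on its own strategy. Every game with perfect recall qualifies, and $\epsilon=0$ is known to be impossible. Neither result can be strengthened to give strategies that are measurable in the belief. For each discount factor, a finite two-controller game with one hidden bit is constructed that, for some $\epsilon>0$, has no measurable stationary $\epsilon$-equilibrium. A second game, with strictly positive transition probabilities, has no Borel measurable exact equilibrium even if the strategies may depend on time.
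\end{abstract}

\section{Introduction}
When the controllers of a stochastic system have different costs and different observations, each must reason about the state and about what the others know. The data on which this reasoning rests grow with time. One would like to replace the shared part of the data by the conditional belief that it induces on the state and the private information.

Nayyar, Gupta, Langbort and Ba\c{s}ar \cite{NGLB} showed that this can be done in finite games under two restrictions: the horizon is finite, and the belief is independent of the strategies. Backward induction then yields a \emph{common information based Markov perfect equilibrium} \cite[Theorem 4]{NGLB}. They left existence in discounted infinite horizon games as an open problem.

With strategy independence retained, linear-Gaussian games were treated in \cite{LQG} and computation was studied in \cite{LZ}. For the infinite horizon, $\epsilon$-Nash equilibria in finite window strategies were obtained in \cite{SM} under strategy independence and three forgetting conditions. Strategy dependent beliefs were allowed in \cite{OTT,VSA}, where equilibria are described by a backward recursion. A stationary version appears in \cite{SA}, where the resulting equation is assumed to have a solution. Existence was conjectured in \cite{OTT} and disproved in \cite{Tang1}; see also \cite[Proposition 3]{Tang2}.

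In this paper, we remove both restrictions of \cite{NGLB} (Theorem~\ref{thm:main}). Under strategy independence, a stationary equilibrium exists for every discount factor. If we assume only that a controller's belief is independent of its \emph{own} strategy, a stationary $\epsilon$-equilibrium exists for every $\epsilon>0$. No forgetting condition is needed, and one rule serves all admissible priors. The first statement follows the classical fixed point argument for discounted games \cite{Fink,Fed}; the case of symmetric information is the model of \cite{RZ}. The second needs another idea. The obstacle is that two histories may produce the same belief and yet call for different play. We merge the histories whose beliefs agree identically in the strategies, in the spirit of the partitions of \cite{MT}. We then separate all remaining beliefs by a perturbation whose effect is uniformly small over the infinite horizon.

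Can the equilibrium be chosen as a measurable function of the belief? This would be the most satisfactory form of the theorem. We show that it is false, even approximately and even with symmetric information (Theorem~\ref{thm:approx}). The closest earlier result is the first example of Levy \cite{Levy}, a game with a continuum of observed states and no stationary approximate equilibrium; sufficient conditions for measurability are given in \cite{HL}. Our games have finitely many states, and their only continuous variable moves by Bayes' rule. Bayes' rule does not expand Hilbert's projective distance, so expanding dynamics are not at our disposal. We use instead an irrational rotation and a theorem of Oliver \cite{Oliver} on finite group actions.

\subsection{Notation}
Upper case letters are used for random variables, subscripts for time and superscripts for controllers. We write $\Delta(\mathcal U)$ for the set of distributions on a finite set $\mathcal U$. The maximum norm is $\|\cdot\|$, the Euclidean norm is $|\cdot|$, and $\mathfrak c$ is the cardinality of $\mathbb R$.

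\subsection{Organization}
Section~\ref{sec:model} describes the model and Section~\ref{sec:examples} lists games that it covers. Section~\ref{sec:main} contains the existence theorem and Section~\ref{sec:meas} the counterexamples. Section~\ref{sec:disc} discusses the hypotheses, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{The Discounted Game $\G(\pi)$}\label{sec:model}
\subsection{The Dynamic System and the Controllers' Data}
There are $n$ controllers with finite action sets $\mathcal U^i$. Let $S_t=(X_t,P^1_t,\dots,P^n_t)$, where $X_t$ is the state and $P^i_t$ is the private information, or \emph{type}, of controller $i$. The common information is $C_t=(Z_2,\dots,Z_t)$. The variables $S_t$ and $Z_t$ take values in fixed countable sets. The game is \emph{finite} if these sets are finite. A \emph{belief} is a finitely supported distribution of $S_t$.

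\begin{assumption}\label{as:dyn}
Given the past, $(S_{t+1},Z_{t+1})$ has distribution $Q(\cdot\mid S_t,U_t)$, where $U_t=(U^1_t,\dots,U^n_t)$ and $Q$ is a fixed kernel with finitely supported values.
\end{assumption}

This assumption is in force throughout. A strategy $g^i$ draws $U^i_t$ from a distribution that depends on $(P^i_t,C_t)$, using independent randomization. Fix $\beta\in(0,1)$ and bounded costs $c^i$. In the game $\G(\pi)$, the prior of $S_1$ is the belief $\pi$, and controller $i$ minimizes
\[
J^i(g)=\E^g\Big[\sum_{t\ge1}\beta^{t-1}c^i(S_t,U_t)\Big].
\]
A profile is an $\epsilon$-Nash equilibrium if no controller can lower its cost by more than $\epsilon$ by changing its strategy.

\subsection{Common Information Based Beliefs}
We consider two conditions on the prior. The first is the assumption of \cite{NGLB}. It may be stated for pure or for behavioral strategies, since the latter are mixtures of the former.

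\begin{assumption}[Strategy Independence]\label{as:si}
The distribution $\PP^g(S_t\in\cdot\mid C_t=c)$ is the same for all profiles $g$ that give $c$ positive probability.
\end{assumption}

\begin{assumption}[Own-Strategy Independence]\label{as:own}
If two profiles differ only in $g^i$ and both give $(p,c)$ positive probability, then they give the same distribution $\PP^g(S_t\in\cdot\mid P^i_t=p,C_t=c)$.
\end{assumption}

Let $\B_0$ and $\B_1$ be the sets of beliefs $\pi$ for which $\G(\pi)$ satisfies Assumption~\ref{as:si} and Assumption~\ref{as:own}, respectively. Clearly $\B_0\subset\B_1$.

A \emph{prescription} $\gamma$ at $\pi$ specifies $\gamma^i(\cdot\mid p)\in\Delta(\mathcal U^i)$ for each $i$ and each type $p$ of positive probability under $\pi$. It is \emph{fully mixed} if all its entries are positive. Bayes' rule gives the next belief
\begin{equation}\label{eq:bayes}
F(\pi,\gamma,z)(s')\ \propto\ \sum_{s,u}\pi(s)\,Q(s',z\mid s,u)\prod_i\gamma^i(u^i\mid p^i).
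\end{equation}
Call $z$ \emph{feasible} at $\pi$ if the right side is nonzero for fully mixed $\gamma$. For such $\gamma$, the feasible increments and the support of $F(\pi,\gamma,z)$ depend on $(\pi,\gamma)$ only through the support of $\pi$. If $\pi\in\B_0$, then $F(\pi,\gamma,z)$ is the same for all $\gamma$ for which it is defined, and we use this value for every $\gamma$.

\subsection{Stationary Rules}
A \emph{stationary rule} $\psi$ assigns a prescription to each belief in a set $D$, subject to two requirements:
\begin{enumerate}
\item either $D\subset\B_0$, or $D\subset\B_1$ and every $\psi(\pi)$ is fully mixed;
\item $F(\pi,\psi(\pi),z)\in D$ whenever $\pi\in D$ and $z$ is feasible at $\pi$.
\end{enumerate}
For $\pi\in D$, the rule generates a profile $g^{\psi,\pi}$. The controllers compute $\Pi_1=\pi$ and $\Pi_{t+1}=F(\Pi_t,\psi(\Pi_t),Z_{t+1})$, and use the prescription $\psi(\Pi_t)$ at time $t$.

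\begin{lemma}\label{lem:track}
The sets $\B_0$ and $\B_1$ are closed under the update \eqref{eq:bayes}. If all controllers other than $i$ follow $g^{\psi,\pi}$, then, whatever controller $i$ does, the distribution of $S_t$ given $(P^i_t,C_t)$ is $\Pi_t(\cdot\mid P^i_t)$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:track}.\end{proof}

\begin{definition}
A stationary rule $\psi$ is a \emph{stationary common information based Markov perfect $\epsilon$-equilibrium} on $D$ if $g^{\psi,\pi}$ is an $\epsilon$-Nash equilibrium of $\G(\pi)$ for every $\pi\in D$. We abbreviate this to \emph{stationary $\epsilon$-equilibrium}, and omit $\epsilon$ when it is zero.
\end{definition}

Since $D$ is closed under updating, the condition applies after every feasible common history, with costs discounted to the current time.

\section{Games Satisfying Assumption \ref{as:si} or \ref{as:own}}\label{sec:examples}
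\subsection{Games with Strategy Independent Beliefs}
The equations for the state, the observations and the information in \cite{NGLB} define a kernel as in Assumption~\ref{as:dyn}. The time-invariant versions of the examples there, such as one-step delayed sharing, satisfy Assumption~\ref{as:si}. If there is no private information and the actions are part of $Z_{t+1}$, then $\gamma$ cancels from \eqref{eq:bayes}, so every belief is in $\B_0$.

\subsection{Games with Perfect Recall}
Suppose that $(P^i_t,C_t)$ determines the earlier types and actions of controller $i$. In the probability of a trajectory, the factor contributed by $g^i$ is then constant on $\{P^i_t=p,C_t=c\}$, and it cancels on conditioning. Hence Assumption~\ref{as:own} holds. This covers sharing of observations and actions with any delay, whereas Assumption~\ref{as:si} can fail once the delay exceeds one step \cite{NGLB}.

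\subsection{Independent Types with Observed Actions}
In \cite{VSA,SA}, the types are initially independent and evolve independently given the publicly observed actions. The probability of a trajectory is a product with one factor per controller. The other types are therefore independent of $P^i_t$ given $C_t$, with a distribution that does not involve $g^i$. Assumption~\ref{as:own} holds with $P^i_t$ equal to the current type alone.

\subsection{Finite Horizon Games}
A time-varying game with horizon $T$ is included by making $t$ part of the state, multiplying the costs at time $t$ by $\beta^{1-t}$, and moving to a costless absorbing state after time $T$. Each realization of any initial common information supplies its own prior. Thus Theorem~\ref{thm:main}(a) below contains the existence theorem of \cite{NGLB}.

\section{Main Results}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $\beta\in(0,1)$.
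\begin{enumerate}
\item[(a)] There is a stationary equilibrium on $\B_0$.
\item[(b)] For every $\epsilon>0$, there is a fully mixed stationary $\epsilon$-equilibrium on $\B_1$.
\end{enumerate}
\end{theorem}
For the proof, scale the costs so that $|c^i|\le1$, and put $M=1/(1-\beta)$.

\subsection{The One-Stage Bayesian Games}
Let $\psi$ be a stationary rule on $D$, and let $W^i(\pi,p)\in[-M,M]$ be given for all $\pi\in D$ and all types $p$ at $\pi$. Define
\begin{equation}\label{eq:q}
q^i(\pi,p,u)=\E\big[c^i(S,U)+\beta W^i\big(F(\pi,\psi(\pi),Z),P'^i\big)\,\big|\,P^i=p\big].
\end{equation}
Here $S\sim\pi$, $U^i=u$, the other actions are drawn from $\psi(\pi)$, $(S',Z)\sim Q(\cdot\mid S,U)$, and $P'^i$ is the type of controller $i$ in $S'$. The integrand is bounded by $1+\beta M=M$. Call $(\psi,W)$ a \emph{$\delta$-solution} on $D$ if, for all $\pi$, $i$ and $p$,
\begin{equation}\label{eq:sol}
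\sum_u\psi^i(\pi)(u\mid p)\,q^i(\pi,p,u)-\delta\ \le\ W^i(\pi,p)\ \le\ \min_u q^i(\pi,p,u)+\delta .
\end{equation}
For $\delta=0$, this says that $\psi(\pi)$ is a Bayesian Nash equilibrium of a one-stage game whose equilibrium costs reproduce $W$. It takes the place of the backward induction of \cite{NGLB}. For independent types it is the equation of \cite{SA}.

\begin{lemma}\label{lem:ver}
If $(\psi,W)$ is a $\delta$-solution on $D$, then $\psi$ is a stationary $2M\delta$-equilibrium on $D$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:ver}.\end{proof}

\begin{lemma}\label{lem:fp}
For each $j$ in an arbitrary index set, let $\mathcal U_j$ be finite and let $\Delta_j\subset\Delta(\mathcal U_j)$ be nonempty, compact and convex. Give $\Omega=\prod_j(\Delta_j\times[-M,M])$ the product topology, and let $q_j(u):\Omega\to[-M,M]$ be continuous for each $u\in\mathcal U_j$. Then there is a point $(\gamma_j,W_j)_j\in\Omega$ at which, for all $j$,
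\[
W_j=\sum_u\gamma_j(u)q_j(u)=\min_{\gamma\in\Delta_j}\sum_u\gamma(u)q_j(u).
\]
\end{lemma}
\begin{proof}
The set $\Omega$ is a compact convex subset of a locally convex Hausdorff space. Consider the correspondence that replaces each $\gamma_j$ by the set of minimizers and each $W_j$ by the minimum. It has a closed graph and nonempty convex values, so it has a fixed point by the Fan--Glicksberg theorem \cite{Glick}.
\end{proof}

\subsection{Strategy Independent Beliefs}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Lemma~\ref{lem:fp} with indices $j=(\pi,i,p)$, $\pi\in\B_0$, and $\Delta_j=\Delta(\mathcal U^i)$. Each $\pi$ has finitely many successors. They lie in $\B_0$ and do not depend on $\psi$. Hence \eqref{eq:q} is a polynomial in finitely many of the unknowns. We obtain a $0$-solution on $\B_0$, and Lemma~\ref{lem:ver} applies.
\end{proof}

\subsection{Strategy Dependent Beliefs}
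On $\B_1$, the point at which $W$ is evaluated in \eqref{eq:q} moves with $\psi$, so continuity is lost. The following lemma replaces it.

\begin{lemma}\label{lem:ext}
Let $\delta>0$ and $\pi\in\B_1$. Every fully mixed $\delta$-solution on a set $D\subset\B_1$ of cardinality less than $\mathfrak c$ extends to a fully mixed $\delta$-solution on a set $D'\supset D\cup\{\pi\}$ with $D'\setminus D$ countable.
\end{lemma}
\begin{proof}See Appendix~\ref{app:ext}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\delta=\epsilon/(2M)$. There are at most $\mathfrak c$ beliefs, so $\B_1$ can be well ordered with each element having fewer than $\mathfrak c$ predecessors. Start from $D=\emptyset$, apply Lemma~\ref{lem:ext} to each element in turn, and take unions at limit stages. Condition \eqref{eq:sol} involves only a belief and its successors, so it is preserved by increasing unions. At each stage the domain is a union of fewer than $\mathfrak c$ countable sets, and so has cardinality less than $\mathfrak c$. We end with a $\delta$-solution on $\B_1$, and Lemma~\ref{lem:ver} applies.
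\end{proof}

\begin{remark}
For a single prior, one application of Lemma~\ref{lem:ext} suffices. From any prior only countably many histories occur, so $g^{\psi,\pi}$ is a legitimate strategy profile whether or not $\psi$ is measurable.
\end{remark}

\section{Nonexistence of Measurable Equilibria}\label{sec:meas}
The games of this section are finite and have two controllers. The state consists of a hidden component and a \emph{location}. The locations and the actions are common information, and nothing else is observed. These are symmetric information games in the model of \cite{NGLB}, and every belief is in $\B_0$.

\subsection{Stationary Approximate Equilibria}
\begin{theorem}\label{thm:approx}
For every $\beta\in(0,1)$, there are $\epsilon,\kappa>0$ and such a game, whose hidden component is a constant bit $\omega$, with the following properties. Write $\mu$ for the conditional probability that $\omega=1$.
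\begin{enumerate}
\item[(a)] No stationary $\epsilon$-equilibrium on the set of all beliefs is Lebesgue measurable in $\mu$ at every location. In particular, none is Borel measurable.
\item[(b)] There is a prior such that every stationary $\epsilon$-equilibrium whose domain contains it is irregular in the following sense. At some location, every open subinterval of $(1/4,2/3)$ contains two reachable values of $\mu$ at which the mean actions of controller 2 differ by at least $\kappa$.
\end{enumerate}
\end{theorem}

Part (b) excludes all piecewise continuous rules, including those that quantize $\mu$ into intervals, even when the prior is fixed.

\emph{A group action.} Oliver \cite{Oliver} proved that a finite abelian group with at least three noncyclic Sylow subgroups acts smoothly on some closed disk with no point fixed by the whole group. Apply this to $A=(\mathbb Z/30\mathbb Z)^2$, with standard generators $a_1,a_2$. A smooth action of a finite group on a compact manifold is simplicial for some finite triangulation \cite{Illman}. Let $V$ be the vertex set of such a triangulation of the disk, and let $N=|V|$. Realize the triangulation as a union $K$ of faces of $\Delta(V)\subset\mathbb R^V$.

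Then $A$ acts by permuting coordinates, preserves $K$, and has no common fixed point in $K$. Since $K$ is homeomorphic to a disk, the Tietze theorem gives a continuous map $r:\mathbb R^V\to K$ that is the identity on $K$. Define $R:K\to K$ by
\[
(Ry)_v=\frac{y_v^2}{\sum_{v'}y_{v'}^2}.
\]
This map commutes with $A$ and fixes the barycenter of every face of $K$. Distinct barycenters are at least $1/N$ apart in the maximum norm.

\begin{lemma}\label{lem:orbit}
There is $\delta_0>0$ with the following property. If $y_0,y_1,\ldots\in K$ satisfy $\|y_k-Ry_{k+1}\|\le\delta_0$ for all $k$, then there is a unique barycenter $\sigma$ such that $\|y_k-\sigma\|<1/(8N)$ for all large $k$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:orbit}.\end{proof}

\emph{The game.} Let $\theta=\log(\mu/(1-\mu))$. Choose a continuous $\chi:[0,1]\to[0,1]$ with $\chi(\mu)=1$ for $\theta\le-1/4$ and $\chi(\mu)=0$ for $\theta\ge1/4$. Put
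\[
\lambda_1(0)=\tfrac12,\quad\lambda_1(1)=1,\quad\lambda_2(0)=1,\quad\lambda_2(1)=\tfrac13,\qquad
\nu_j(\mu)=(1-\mu)\lambda_j(0)+\mu\lambda_j(1).
\]
For $f=(f_0,f_1,f_2)\in[0,1]\times[0,1]^V\times[0,1]^V$, define the continuous map
\[
\Phi(f)=R\,r\Big(\chi(f_0)\frac{a_1f_1}{\nu_1(f_0)}+(1-\chi(f_0))\frac{a_2f_2}{\nu_2(f_0)}\Big)\in K .
\]
Let $\eta<1/(2N)$ be the reciprocal of an integer. The locations are the pairs $(v,j)\in V\times\{1,2\}$ and a costless absorbing location $\partial$. Controller 2 chooses $u\in\{0,\eta,\dots,1\}$, and controller 1 chooses a vector $f$ with all entries in this grid. At location $(v,j)$ the costs are
\[
c^1=u+\beta\eta\big(\tfrac12|f|^2+(1-f_0)\omega\big),\qquad c^2=(u-\Phi_v(f))^2 .
\]
The next location is $(v',j')$ with probability $\eta\lambda_{j'}(\omega)(1-f_{j',v'})$, and is $\partial$ otherwise. Whatever the actions, arrival at $(v',j')$ adds $\alpha_{j'}$ to $\theta$, where
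\[
\alpha_1=\log2,\qquad\alpha_2=-\log3 .
\]
In effect, controller 1 faces a quadratic scoring rule for forecasting $\omega$ and the next action of controller 2.

Set $\epsilon=\eta^2$, and let $\psi$ be a stationary $\epsilon$-equilibrium on some $D$. Let $\Theta$ be the set of $\theta\in\mathbb R$ that occur in $D$ together with a known location other than $\partial$. If $\theta\in\Theta$, then $D$ contains the beliefs $((v,j),\theta+\alpha_j)$ for all $v$ and $j$. Let $w_j(\theta)\in[0,1]^V$ list the mean actions of controller 2 at these beliefs, and put
\begin{equation}\label{eq:y}
y(\theta)=R\,r\big(\chi(\mu)a_1w_1(\theta)+(1-\chi(\mu))a_2w_2(\theta)\big)\in K.
\end{equation}
Below, $\approx$ denotes equality up to an error that tends to zero with $\eta$, uniformly in $\psi$ and $\theta$.

\begin{lemma}\label{lem:sim}
At every belief $((v,j),\theta)\in D$, the mean action $\bar u$ of controller 2 satisfies $\bar u\approx y_v(\theta)$. In particular, $w_j(\theta)\approx y(\theta+\alpha_j)$ for $\theta\in\Theta$.
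\end{lemma}
\begin{proof}See Appendix~\ref{app:sim}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The map $R\circ r$ is uniformly continuous on $[0,1]^V$ and equals $R$ on $K$. By \eqref{eq:y} and Lemma~\ref{lem:sim},
\begin{equation}\label{eq:step}
y(\theta)\approx R\,a_jy(\theta+\alpha_j)
\end{equation}
holds with $j=1$ if $\theta\le-1/4$, and with $j=2$ if $\theta\ge1/4$. If $|\theta|<1/4$, then $\theta+\alpha_1>1/4$ and $\theta+\alpha_2<-1/4$. Since $a_1$, $a_2$ and $R$ commute,
\[
a_1y(\theta+\alpha_1)\approx R\,a_1a_2\,y(\theta+\alpha_1+\alpha_2)\approx a_2y(\theta+\alpha_2).
\]
The two vectors averaged in \eqref{eq:y} are thus nearly equal, and \eqref{eq:step} holds for both values of $j$. Now fix $\eta$ so small that the error in \eqref{eq:step} is at most $\delta_0$ in all these cases, and the error in Lemma~\ref{lem:sim} is at most $1/(8N)$.

Let $I=[\alpha_2,\alpha_1)$, which corresponds to $\mu\in[1/4,2/3)$. Define the rotation $T:I\to I$ by $T\theta=\theta+\alpha_1$ for $\theta<0$ and $T\theta=\theta+\alpha_2$ for $\theta\ge0$. For a pair $m=(m_1,m_2)$ of nonnegative integers, write $a^m=a_1^{m_1}a_2^{m_2}$ and $m\cdot\alpha=m_1\alpha_1+m_2\alpha_2$.

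Let $\theta\in\Theta\cap I$. Since $I$ has length $\alpha_1-\alpha_2$, for each $k$ there is exactly one $m$ with $m_1+m_2=k$ and $\theta+m\cdot\alpha\in I$. It counts the steps of each kind that lead from $\theta$ to $T^k\theta$. For this $m$, set $y_k=a^my(T^k\theta)$. By \eqref{eq:step}, $\|y_k-Ry_{k+1}\|\le\delta_0$. Lemma~\ref{lem:orbit} gives a barycenter $\sigma(\theta)$ such that
\begin{equation}\label{eq:label}
\|a^my(\theta+m\cdot\alpha)-\sigma(\theta)\|<\frac1{8N}
\quad\text{whenever $\theta+m\cdot\alpha\in I$ and $m_1+m_2$ is large.}
\end{equation}
By uniqueness,
\begin{equation}\label{eq:cocycle}
\sigma(\theta)=a^m\sigma(\theta+m\cdot\alpha)\quad\text{whenever }\theta+m\cdot\alpha\in I .
\end{equation}
The ratio $\alpha_1/\alpha_2$ is negative and irrational. Applying Kronecker's theorem within a residue class of $m$ modulo $30$, we obtain:
\begin{quote}
$(*)$ For each $a\in A$ and each nonempty open interval, there are pairs $m$ with both entries arbitrarily large such that $a^m=a$ and $m\cdot\alpha$ lies in the interval.
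\end{quote}

For (a), suppose that $\psi$ is measurable. Then $y$ is measurable on $\Theta=\mathbb R$, and by \eqref{eq:label} so is $\sigma$ on $I$. Hence $\sigma$ takes some value $\sigma_0$ on a set $E$ of positive measure. By the Steinhaus theorem, $E-E$ contains an open interval. Given $a\in A$, property $(*)$ supplies $m$ with $a^m=a$ and $\theta\in E$ with $\theta+m\cdot\alpha\in E$. Then \eqref{eq:cocycle} gives $\sigma_0=a\sigma_0$. Thus $\sigma_0\in K$ is fixed by all of $A$, a contradiction.

For (b), start from $\theta=0$ at a location other than $\partial$. Choose $a\in A$ with $a^{-1}\sigma(0)\ne\sigma(0)$, and a coordinate $v$ in which these two barycenters differ by at least $1/N$. Given an open subinterval of $I$, use $(*)$ to choose large $m,m'$ with $a^m=1$, $a^{m'}=a$, and with $m\cdot\alpha$ and $m'\cdot\alpha$ in the subinterval. Both values of $\theta$ are reachable at location $(v,1)$. By \eqref{eq:label} and Lemma~\ref{lem:sim}, the mean actions there differ by at least $1/N-4/(8N)$. Take $\kappa=1/(2N)$.
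\end{proof}

\begin{remark}
Theorem~\ref{thm:approx} persists, with $\epsilon/2$ in place of $\epsilon$, when the costs are changed by at most $(1-\beta)\epsilon/4$. Indeed, an $\epsilon/2$-equilibrium of the new game is an $\epsilon$-equilibrium of the old one. The failure therefore occurs on an open set of costs.
\end{remark}

\subsection{Time-Varying Exact Equilibria}
One might hope to restore measurability by letting the rule depend on time, as it does in \cite{NGLB}, or by making the system mix rapidly. For exact equilibria, the two together do not suffice. Call a sequence $(\psi_t)_{t\ge1}$ of rules on the set of all beliefs a \emph{Markov perfect equilibrium} if, for all $t$ and $\pi$, using $\psi_t,\psi_{t+1},\ldots$ in succession is a Nash equilibrium of $\G(\pi)$.

\begin{theorem}\label{thm:exact}
For every $\beta\in(0,1)$, there is a game with five locations, three hidden values, two actions per controller and strictly positive state transition probabilities that has no Markov perfect equilibrium in which every $\psi_t$ is Borel measurable.
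\end{theorem}
\begin{proof}See Appendix~\ref{app:exact}.\end{proof}

\section{Discussion}\label{sec:disc}
\subsection{The Role of $\epsilon$}
The error in Theorem~\ref{thm:main}(b) cannot be removed, even if one gives up full mixing. The examples of \cite{Tang1,Tang2} have no exact belief based equilibrium. Theorem~\ref{thm:main}(b) shows that, under Assumption~\ref{as:own}, no such example can exclude approximate equilibria.

\subsection{Importance of Assumption \ref{as:own}}
Without Assumption~\ref{as:own}, there may be no approximate Nash equilibrium at all. This is a known effect of imperfect recall \cite{Wich}. Let controller 1 choose two bits in succession and controller 2 choose one bit, with no observations or memory. Controller 2 pays one discounted unit to controller 1 if the two bits of controller 1 agree and differ from the bit of controller 2. With behavioral strategies, controller 1 can guarantee only $1/4$, while controller 2 cannot hold it below $1/2$. There is thus no $\epsilon$-Nash equilibrium for $\epsilon<1/8$.

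\section{Concluding Remarks}\label{sec:conc}
We have answered the infinite horizon question of \cite{NGLB}. Stationary common information based Markov perfect equilibria exist under strategy independence, and they exist up to an arbitrarily small error under own-strategy independence. In general they cannot be chosen measurable in the belief.

Theorem~\ref{thm:main} is an existence result and does not supply an algorithm. The rule in part (b) may react to very small differences between beliefs, and Theorem~\ref{thm:approx}(b) shows that such sensitivity can be unavoidable. We have not determined whether measurable $\epsilon$-equilibria always exist when the rules may depend on time, or when all transition probabilities are positive. In these two settings, Theorem~\ref{thm:exact} excludes only exact equilibria.

\appendices
\section{Proof of Lemma \ref{lem:track}}\label{app:track}
Let $\pi'=F(\pi,\gamma,z)$, where $z$ has positive probability under $\gamma$. Extend any profile of $\G(\pi')$ to a profile of $\G(\pi)$ as follows: use $\gamma$ at time 1, follow the given profile after $z$, and play uniformly after any other increment. Conditional on $Z_2=z$, the continuation has the law of $\G(\pi')$ under the given profile. Profiles that differ only in component $i$ have extensions that differ only in component $i$. Hence each of the two assumptions passes from $\pi$ to $\pi'$.

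For the second claim, note that $\Pi_t$ is the distribution of $S_t$ given $C_t$ under a fully mixed profile. If $D\subset\B_0$, the uniform profile serves; otherwise $g^{\psi,\pi}$ does. Every finite trajectory that is possible under some profile has positive probability under this one. The claim now follows from Assumption~\ref{as:si} in the first case and from Assumption~\ref{as:own} in the second.

\section{Proof of Lemma \ref{lem:ver}}\label{app:ver}
Let controller $i$ use any strategy against $g^{\psi,\pi}$, and put $W_t=W^i(\Pi_t,P^i_t)$. By Lemma~\ref{lem:track} and \eqref{eq:sol},
\[
\E[c^i(S_t,U_t)+\beta W_{t+1}\mid P^i_t,C_t,U^i_t]=q^i(\Pi_t,P^i_t,U^i_t)\ge W_t-\delta .
\]
Take expectations, multiply by $\beta^{t-1}$ and sum over $t$. Since $W$ is bounded, the cost is at least $\E[W_1]-M\delta$. If controller $i$ follows $g^{\psi,\pi}$, the same computation with the first inequality of \eqref{eq:sol} shows that its cost is at most $\E[W_1]+M\delta$.

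\section{Proof of Lemma \ref{lem:ext}}\label{app:ext}
Let $(\psi,W)$ be the given solution on $D$.

\emph{Step 1: Merging histories.} Let $\mathcal H$ be the disjoint union of $D$ and the countable set of feasible common histories of $\G(\pi)$, including the empty history. For a feasible increment $z$, let $hz$ denote concatenation if $h$ is a history, and $F(h,\psi(h),z)$ if $h\in D$.

An \emph{assignment} $\gamma$ gives a fully mixed prescription $\gamma_h$ to each $h\in\mathcal H$, with $\gamma_h=\psi(h)$ on $D$. It determines beliefs $\pi_h(\gamma)$, by Bayes' rule for histories and by $\pi_h(\gamma)=h$ on $D$. Their supports do not depend on $\gamma$, and
\begin{equation}\label{eq:rec}
\pi_{hz}(\gamma)=F(\pi_h(\gamma),\gamma_h,z).
\end{equation}

For an equivalence relation $\sim$ on $\mathcal H$, let $\Gamma(\sim)$ be the set of assignments that are constant on its classes. Let $\sim_0$ be equality, and define
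\[
h\sim_{l+1}h'\iff\pi_h(\gamma)=\pi_{h'}(\gamma)\text{ for all }\gamma\in\Gamma(\sim_l).
\]
If $\Gamma(\sim_l)$ is nonempty, then $\sim_{l+1}$-equivalent elements have the same support, and no class contains two elements of $D$. So $\Gamma(\sim_{l+1})$ is nonempty too. A coarser relation admits fewer assignments, so by induction the relations $\sim_l$ increase. Let $\sim$ be their union. We claim that
\begin{equation}\label{eq:stable}
h\sim h'\iff\pi_h(\gamma)=\pi_{h'}(\gamma)\text{ for all }\gamma\in\Gamma(\sim).
\end{equation}
The forward implication holds because $\Gamma(\sim)\subset\Gamma(\sim_l)$ for all $l$. For the converse, let $\mathcal E$ consist of $h$ and $h'$, their prefixes if they are histories, and the elements of $D$ equivalent to any of these. This set is finite, so $\sim$ agrees on $\mathcal E$ with some $\sim_l$. Every $\gamma\in\Gamma(\sim_l)$ then agrees on $\mathcal E$ with a member of $\Gamma(\sim)$. The beliefs at $h$ and $h'$ depend only on the prescriptions in $\mathcal E$, so they are equal under $\gamma$. Hence $h\sim_{l+1}h'$.

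By \eqref{eq:rec} and \eqref{eq:stable}, $h\sim h'$ implies $hz\sim h'z$. Thus each class $k$ has well defined successors $kz$ and, for $\gamma\in\Gamma(\sim)$, a well defined prescription $\gamma_k$ and belief $\pi_k(\gamma)$. Call a class \emph{free} if it does not meet $D$. There are at most countably many free classes. Every other class inherits its belief, prescription and values $W$ from its element of $D$.

\emph{Step 2: Solving the game on the classes.} Apply Lemma~\ref{lem:fp} with indices $(k,i,p)$, where $k$ is free, and with distributions restricted to have all entries at least $\zeta>0$. Define $q$ by \eqref{eq:q}, using the belief $\pi_k(\gamma)$, the prescription $\gamma_k$, and the values $W$ attached to the classes $kz$. The belief $\pi_k(\gamma)$ can be computed along one history in $k$, so $q$ is a continuous function of finitely many unknowns.

We obtain an assignment $\gamma^*\in\Gamma(\sim)$ and values $W$. The restricted minimum exceeds $\min_uq$ by at most $2M\zeta|\mathcal U^i|$. For small $\zeta$, the inequalities \eqref{eq:sol} therefore hold at every free class with $\delta/2$ in place of $\delta$.

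\emph{Step 3: Separating the beliefs.} Number the free classes $k_1,k_2,\dots$, and choose $\tau>0$ with $M(e^{3n\tau}-1)\le\delta/2$. As coordinates on $\Gamma(\sim)$, take all but one entry of each distribution at each free class. Let $\mathbb F$ be the field generated by the entries of $Q$, of $\pi$, of the beliefs in $D$ and of their prescriptions. Choose $\gamma\in\Gamma(\sim)$ such that
\begin{enumerate}
\item every entry of $\gamma_{k_l}$ is within a factor $\exp(\tau2^{-l})$ of the corresponding entry of $\gamma^*_{k_l}$;
\item the coordinates of $\gamma$ are algebraically independent over $\mathbb F$.
\end{enumerate}
The coordinates can be chosen one at a time. At each step the field generated so far has fewer than $\mathfrak c$ elements, so every open interval contains a number transcendental over it.

The entries of $\pi_k(\cdot)$ are rational functions over $\mathbb F$ of finitely many coordinates. If $\pi_k(\gamma)=\pi_{k'}(\gamma)$, algebraic independence makes this an identity on $\Gamma(\sim)$, and \eqref{eq:stable} gives $k=k'$. We may therefore let $D'$ be the set of all $\pi_k(\gamma)$, put $\psi(\pi_k(\gamma))=\gamma_k$, and give $\pi_k(\gamma)$ the values $W$ of class $k$. This extends the given rule. The set $D'$ contains $\pi$, is closed under updating by \eqref{eq:rec}, and lies in $\B_1$ by Lemma~\ref{lem:track}.

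\emph{Step 4: Bounding the perturbation.} Take a shortest history in a free class $k$. Its prefixes lie in distinct classes, since otherwise deleting the segment between two equivalent prefixes would give a shorter history in $k$. The probability of each trajectory with this common history contains one action probability per controller and proper prefix. In passing from $\gamma^*$ to $\gamma$, it therefore changes by a factor between $e^{-n\tau}$ and $e^{n\tau}$.

Consequently, $\pi_k(s\mid p)$ changes by a factor of at most $e^{2n\tau}$ in either direction. The joint probability of $(S,U)$ given $P^i=p$ changes by a factor of at most $e^{3n\tau}$, whether $U^i$ is fixed or drawn from the prescription. The values attached to the classes $kz$ have not changed. Hence the two outer expressions in \eqref{eq:sol} move by at most $M(e^{3n\tau}-1)\le\delta/2$. Thus \eqref{eq:sol} holds on $D'\setminus D$, and it continues to hold on $D$.

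\section{Proof of Lemma \ref{lem:orbit}}\label{app:orbit}
Let $L(y)=\max_vy_v$. Since $\sum_vy_v^2\le L(y)$, we have $L(Ry)\ge L(y)$, with equality exactly at the barycenters. Choose $0<\rho<1/(8N)$ such that $\|y-Ry'\|>\rho$ whenever $y$ and $y'$ are within $\rho$ of different barycenters. By compactness, there is $b>0$ such that $L(Ry)-L(y)\ge2b$ whenever $y$ is at distance at least $\rho$ from all barycenters.

Cut $[0,1]$ into intervals shorter than $b$ by finitely many levels, none of which is the value of $L$ at a barycenter. For each level $\ell$, we have $L(Ry)>\ell$ on the compact set $\{y\in K:L(y)\ge\ell\}$. We can thus choose $0<\delta_0\le\min(\rho,b)$ such that $L(y)\ge\ell$ implies $L(Ry)\ge\ell+\delta_0$ for every level $\ell$.

For a sequence as in the lemma, $L(y_{k+1})\ge\ell$ now implies $L(y_k)\ge\ell$. The number of levels not exceeding $L(y_k)$ is therefore nonincreasing in $k$, and so is eventually constant. From then on,
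\[
L(Ry_{k+1})-L(y_{k+1})\le\delta_0+L(y_k)-L(y_{k+1})<2b .
\]
Hence every late term is within $\rho$ of a barycenter. Since $\delta_0\le\rho$, consecutive late terms are near the same one. Uniqueness follows from the spacing of the barycenters.

\section{Proof of Lemma \ref{lem:sim}}\label{app:sim}
Constants in $O(\cdot)$ depend only on $N$ and $\beta$. The costs are bounded uniformly in $\eta$, and the next location is $\partial$ with probability at least $1-2N\eta$. Hence, at any location other than $\partial$, the total cost of controller 1 under $\psi$ is the current mean action of controller 2 plus $O(\eta)$.

Fix $((v,j),\theta)\in D$ and let
\[
\xi=\big(\mu,\ \nu_1(\mu)w_1(\theta),\ \nu_2(\mu)w_2(\theta)\big).
\]
All entries of $\xi$ are in $[0,1]$, and $\Phi(\xi)=y(\theta)$. If controller 1 plays $f$ and then follows $\psi$, its cost is
\[
\bar u+\beta\eta\big(\tfrac12|f|^2+\langle\mathbf 1-f,\xi\rangle\big)+O(\eta^2)
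=\mathrm{const}+\tfrac12\beta\eta\,|f-\xi|^2+O(\eta^2),
\]
where the constant does not depend on $f$. The grid contains a point within $O(\eta)$ of $\xi$, and deviating to it gains at most $\eta^2$. So the random action $f$ prescribed by $\psi$ satisfies $\E|f-\xi|^2=O(\eta)$. The map $\Phi$ is uniformly continuous and does not depend on $\eta$. It follows that $\E[\Phi_v(f)]\approx y_v(\theta)$.

The action of controller 2 affects neither the next location nor the next belief. Up to a constant, its cost from playing $u$ and then following $\psi$ is $(u-\E[\Phi_v(f)])^2$. Comparison with the nearest grid point shows that this quantity has mean at most $2\eta^2$ under $\psi$. Hence $|\bar u-\E[\Phi_v(f)]|\le\sqrt2\,\eta$.

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}
The plan, due to Levy \cite{Levy}, is to force pure actions almost everywhere and then to impose a relation that no measurable function satisfies. Locations serve as threshold gates, as in complexity reductions for stochastic games \cite{DGZ}. The additional observation is that the \emph{direction} from which the belief approaches its limit can follow the doubling map, although the belief itself converges.

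\emph{The game.} The locations are $\mathsf A_0,\mathsf A_1,\mathsf B,\mathsf D$ and $\partial$. There are no costs at $\partial$. At each other location, only the action $u\in\{0,1\}$ of one controller, the \emph{mover}, matters. The other controller pays $u$, and the mover pays as in the table, where $\ell$ equals $-5$, $4$ and $1$ on the three hidden values.

Let $\eta<1/6$. From any location, including $\partial$, each of $\mathsf A_0,\mathsf A_1,\mathsf B,\mathsf D$ comes next with probability $\eta$, raised to $2\eta$ if it is favored in the table. The remaining probability goes to $\partial$.
\[
\begin{array}{c|c|c|c|c}
\text{location}&\text{mover}&\text{favored if }u=0&\text{favored if }u=1&\text{mover's cost}\\\hline
\mathsf A_0&1&\mathsf B&\mathsf D&\beta\eta u/3\\
\mathsf A_1&1&\mathsf D&\mathsf B&\beta\eta u/3\\
\mathsf B&2&\mathsf A_0,\mathsf A_1&\text{none}&\beta\eta u/2\\
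\mathsf D&2&\text{none}&\text{none}&\ell u
\end{array}
\]
Write the distribution of the hidden value as $(\frac13+b_1,\frac13+b_2,\frac13-b_1-b_2)$. For small $\lambda>0$, each of the maps
\[
b\mapsto\lambda b,\qquad H_j:b\mapsto\lambda(2b_1-jb_2,\ b_2),\quad j=0,1,
\]
sends the simplex into its interior, and so is induced by a strictly positive stochastic matrix. The hidden value moves by the matrix of $H_j$ when the location moves from $\mathsf A_j$ to $\mathsf B$, and by that of $b\mapsto\lambda b$ otherwise. All state transition probabilities are positive. The location moves independently of the hidden value, so these maps are also the belief updates.

\emph{Equilibrium conditions.} Fix a Markov perfect equilibrium. Uniformly in time and belief, the continuation costs at $\partial$ are $O(\eta)$. At any other location, the continuation cost of the non-mover is the probability that $u=1$, plus $O(\eta)$. Let $p(e)$ be the probability of action 1 in the next period if the next location is $e$. Up to $O(\eta)$, the mover's gain from choosing 1 rather than 0, divided by $\beta\eta$, is
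\begin{align*}
&p(\mathsf B)-p(\mathsf D)-\tfrac13&&\text{at }\mathsf A_0,\\
&p(\mathsf D)-p(\mathsf B)-\tfrac13&&\text{at }\mathsf A_1,\\
&p(\mathsf A_0)+p(\mathsf A_1)-\tfrac12&&\text{at }\mathsf B.
\end{align*}
Fix $\eta$ so that these errors are less than $1/30$. At $\mathsf D$, the action has no effect on the future and $\E[\ell]=3(b_2-2b_1)$. So for $b_2>0$ the mover plays 1 if $b_1/b_2>1/2$, and plays 0 if $b_1/b_2<1/2$.

For $x\in[0,1]$ and $k\ge0$, let $\phi_k(x)$ be the probability of action 1 at time $2k+1$, location $\mathsf B$ and $b=\frac1{10}\lambda^{2k}(x,1)$. If $x<1/2$, the next action at $\mathsf A_1$ would be 0. If $x>1/2$, the next action at $\mathsf A_0$ would be 0. Using the condition at the other location $\mathsf A_j$ and then the one at $\mathsf B$, we get
\begin{equation}\label{eq:par}
\begin{aligned}
x<\tfrac12:&\quad\phi_k(x)=\begin{cases}1&\text{if }\phi_{k+1}(2x)>0.4,\\0&\text{if }\phi_{k+1}(2x)<0.3,\end{cases}\\
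x>\tfrac12:&\quad\phi_k(x)=\begin{cases}1&\text{if }\phi_{k+1}(2x-1)<0.6,\\0&\text{if }\phi_{k+1}(2x-1)>0.7.\end{cases}
\end{aligned}
\end{equation}

\emph{The contradiction.} Suppose that all $\phi_k$ are measurable, and let $d_k$ be the Lebesgue measure of $\{0<\phi_k<1\}$. The intervals $[0.3,0.4]$ and $[0.6,0.7]$ are disjoint, so \eqref{eq:par} gives $d_k\le d_{k+1}/2$. Since $d_k\le1$ for all $k$, every $d_k$ is zero.

Thus, almost everywhere, $\phi_k(x)=\phi_{k+1}(2x)$ for $x<1/2$ and $\phi_k(x)=1-\phi_{k+1}(2x-1)$ for $x>1/2$. In particular, every $\phi_k$ has mean $1/2$. On each dyadic interval of length $2^{-k}$, the function $\phi_0$ is almost everywhere a rescaled copy of $\phi_k$ or of $1-\phi_k$, so it has mean $1/2$ there. By the Lebesgue differentiation theorem, $\phi_0=1/2$ almost everywhere. This contradicts $d_0=0$.

\begin{thebibliography}{99}
\bibitem{NGLB} A.~Nayyar, A.~Gupta, C.~Langbort, and T.~Ba\c{s}ar, ``Nash equilibria for stochastic games with asymmetric information---Part 1: Finite games,'' arXiv preprint, Sept. 2012. Journal version: \emph{IEEE Trans. Autom. Control}, vol.~59, no.~3, 2014.

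\bibitem{LQG} A.~Gupta, A.~Nayyar, C.~Langbort, and T.~Ba\c{s}ar, ``Common information based Markov perfect equilibria for linear-Gaussian games with asymmetric information,'' \emph{SIAM J. Control Optim.}, vol.~52, no.~5, 2014.

\bibitem{LZ} X.~Liu and K.~Zhang, ``Partially observable multi-agent reinforcement learning with information sharing,'' arXiv:2308.08705.

\bibitem{SM} L.~Sang and C.~Maheshwari, ``Nash approximation gap in truncated infinite-horizon partially observable Markov games,'' arXiv:2604.05131, 2026.

\bibitem{OTT} Y.~Ouyang, H.~Tavafoghi, and D.~Teneketzis, ``Dynamic games with asymmetric information: Common information based perfect Bayesian equilibria and sequential decomposition,'' \emph{IEEE Trans. Autom. Control}, vol.~62, no.~1, 2017.

\bibitem{VSA} D.~Vasal, A.~Sinha, and A.~Anastasopoulos, ``A systematic process for evaluating structured perfect Bayesian equilibria in dynamic games with asymmetric information,'' \emph{IEEE Trans. Autom. Control}, vol.~64, no.~1, 2019.

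\bibitem{SA} A.~Sinha and A.~Anastasopoulos, ``Structured perfect Bayesian equilibrium in infinite horizon dynamic games with asymmetric information,'' arXiv:1609.04221, 2016.

\bibitem{Tang1} D.~Tang, H.~Tavafoghi, V.~Subramanian, A.~Nayyar, and D.~Teneketzis, ``Dynamic games among teams with delayed intra-team information sharing,'' \emph{Dyn. Games Appl.}, vol.~13, 2023; arXiv:2102.11920.

\bibitem{Tang2} D.~Tang, V.~Subramanian, and D.~Teneketzis, ``Information compression in dynamic games,'' arXiv:2407.12318, 2024.

\bibitem{Fink} A.~M. Fink, ``Equilibrium in a stochastic $n$-person game,'' \emph{J. Sci. Hiroshima Univ.}, vol.~28, pp.~89--93, 1964.

\bibitem{Fed} A.~Federgruen, ``On $N$-person stochastic games with denumerable state space,'' \emph{Adv. Appl. Probab.}, vol.~10, pp.~452--471, 1978.

\bibitem{RZ} J.~Renault and B.~Ziliotto, ``Hidden stochastic games and limit equilibrium payoffs,'' \emph{Games Econ. Behav.}, vol.~124, 2020.

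\bibitem{MT} E.~Maskin and J.~Tirole, ``Markov perfect equilibrium: I. Observable actions,'' \emph{J. Econ. Theory}, vol.~100, pp.~191--219, 2001.

\bibitem{Levy} Y.~Levy, ``Discounted stochastic games with no stationary Nash equilibrium: Two examples,'' \emph{Econometrica}, vol.~81, pp.~1973--2007, 2013.

\bibitem{HL} Z.~Hellman and Y.~J. Levy, ``Measurable selection for purely atomic games,'' \emph{Econometrica}, vol.~87, pp.~593--629, 2019.

\bibitem{Oliver} R.~Oliver, ``Fixed-point sets of group actions on finite acyclic complexes,'' \emph{Comment. Math. Helv.}, vol.~50, pp.~155--177, 1975.

\bibitem{Glick} I.~L. Glicksberg, ``A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points,'' \emph{Proc. Amer. Math. Soc.}, vol.~3, pp.~170--174, 1952.

\bibitem{Illman} S.~Illman, ``Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group,'' \emph{Math. Ann.}, vol.~233, pp.~199--220, 1978.

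\bibitem{Wich} P.~C. Wichardt, ``Existence of Nash equilibria in finite extensive form games with imperfect recall: A counterexample,'' \emph{Games Econ. Behav.}, vol.~63, pp.~366--369, 2008.

\bibitem{DGZ} C.~Daskalakis, N.~Golowich, and K.~Zhang, ``The complexity of Markov equilibrium in stochastic games,'' in \emph{Proc. Conf. Learning Theory}, 2023.
\end{thebibliography}
\end{document}
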